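\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\renewcommand{\P}{{\sf P}}
\newcommand{\E}{{\sf E}}
\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathcal Q}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\pf}[1]{\bigskip\noindent\textbf{Proof of #1}\par\nopagebreak\smallskip}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\title{Images of arbitrary sets under L\'evy multistable processes:\\ dimension, capacity and uniform results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Hausdorff dimension of $X(E)$ and $Z(E)$, where $X$ and $Z$ are the two multistable L\'evy motions, for every Borel set $E\subset[0,1]$ and every Borel stability function $\alpha:[0,1]\to(0,2)$. We also decide exactly when these images have positive Riesz capacity. For sufficiently regular $\alpha$ the answer reads $\dim X(E)=\max(\dim Z(E),\dim\alpha(E))$, and our formulas hold for all sets simultaneously if and only if $\alpha\le1$. The order of regularity needed for these last two statements is $1/\alpha$, and it is optimal for both.
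\end{abstract}

\section{Introduction}

A symmetric $a$-stable L\'evy process on the line maps a Borel set $E$ onto a set of dimension $\min(1,a\dim E)$ (Blumenthal and Getoor \cite{BG}). This theorem has two classical refinements. The first is a criterion for the image to have positive capacity, due to Hawkes \cite{Haw} for stable subordinators and to Khoshnevisan and Xiao \cite{KX} for all L\'evy processes. The second is that for $a\le1$ one null set serves for all $E$. This was proved by Hawkes and Pruitt \cite{HP}, after Kaufman's theorem on planar Brownian motion \cite{Kau}. Sun, Xiao, Xu and Zhai \cite{SXXZ} extended it to time-homogeneous Markov processes with a fixed scaling index, and Yang \cite{Yang} computed the dimension of the range when the index depends on the position.

In a multistable process \cite{FLV} the index is a function $\alpha$ of time. There are two multistable L\'evy motions: the field-based one $X$ \cite{LL}, whose increments are dependent, and the one with independent increments $Z$ \cite{FL,LLL}. The closest work to ours is that of Le Gu\'evel \cite{LG}, who takes $\alpha$ of class $\mathcal C^1$. He computes $\dim Z(E)$, and he computes $\dim X(E)$ under two further conditions: $E$ stays away from $0$, and $|\alpha(t)-\alpha(s)|\ge c|t-s|$ on each piece of $E$ cut out by a fine partition.

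We remove all these assumptions, including the continuity of $\alpha$, and we establish both refinements. The dimension of $X(E)$ turns out to be governed by a parabolic dimension of the graph of $\alpha$ above $E$. Even for $\alpha\in\mathcal C^1$, it can exceed both $\dim Z(E)$ and $\dim\alpha(E)$. Parabolic dimensions of graphs were used in a similar role by Peres and Sousi \cite{PS} and by Kern and Pleschberger \cite{KP}, for processes of constant index with an added deterministic drift.

Notations are fixed in Section \ref{S2} and the results are stated in Section \ref{S3}. Section \ref{S4} lists the lemmas we need, and Section \ref{S5} proves the theorems and then the lemmas.

\section{Notations}\label{S2}

We write $|A|$ for the diameter of $A\subset\mathbb R$, $\dim A$ for its Hausdorff dimension (with $\dim\varnothing=0$), and $\D_n$ for the family of intervals $[l2^{-n},(l+1)2^{-n})$, $l\in\mathbb Z$.

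A \emph{gauge} is a symmetric Borel function $\rho\ge0$ on $[0,1]^2$ that vanishes exactly on the diagonal. Replacing diameters by $\rho$-diameters in the definition of $\dim$ gives a dimension $\dim_\rho$. It is monotone and countably stable, and it obeys the mass distribution principle; no triangle inequality is needed for this. We write $\Capa^\rho_\beta E>0$ if $E$ carries a probability measure $\mu$ of finite energy $\iint\rho^{-\beta}\,d\mu\,d\mu$. We omit $\rho$ when it is the Euclidean distance on $\mathbb R$.

Let $(\Gamma_i)$ be the arrival times of a unit Poisson process, $(V_i)$ uniform variables on $[0,1]$ and $(\gamma_i)$ uniform signs, all independent. They are defined on the completed canonical space. The triples $(V_i,\Gamma_i,\gamma_i)$ form a Poisson point process, and $\F_t$ is the $\sigma$-field generated by its restriction to $\{V\le t\}$. For $a\in(0,2)$ and $y>0$ put
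\[
f(a,y)=C_ay^{-1/a},\qquad f_k=\partial_a^kf,\qquad
C_a^a=\Big(\int_0^\infty x^{-a}\sin x\,dx\Big)^{-1}=\frac2\pi\,\boldsymbol\Gamma(a)\sin\frac{\pi a}2,
\]
where $\boldsymbol\Gamma$ is Euler's function. Direct computation gives, with an absolute constant $K$,
\begin{equation}\label{basic}
\int_0^\infty\big(1-\cos\theta f(a,y)\big)dy=|\theta|^a,\qquad
\int_0^\infty\min\Big(1,\frac{f(a,y)^2}{r^2}\Big)dy=\frac{2C_a^a}{2-a}\,r^{-a}\le Kr^{-a}.
\end{equation}
Define
\[
L_k(t,a)=\sum_{i\ge1}\gamma_if_k(a,\Gamma_i)\one_{V_i\le t},\qquad L=L_0 .
\]
Each $L(\cdot,a)$ is a standard symmetric $a$-stable L\'evy process. Given a Borel function $\alpha:[0,1]\to(0,2)$, the two multistable L\'evy motions are
\[
X(t)=L(t,\alpha(t)),\qquad Z(t)=\sum_{i\ge1}\gamma_if(\alpha(V_i),\Gamma_i)\one_{V_i\le t}.
\]
The increments of $Z$ and of $L_k(\cdot,a)$ after time $s$ are independent of $\F_s$, and $Z(t)-Z(s)$ has characteristic function $\exp(-\int_s^t|\theta|^{\alpha(u)}du)$.

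Set $m(A,r)=\int_Ar^{-\alpha(u)}du$. We attach a gauge to each process: for $s<t$,
\begin{align*}
\rho_X(s,t)&=|t-s|^{1/\max(\alpha(s),\alpha(t))}+|\alpha(t)-\alpha(s)|,\\
\rho_Z(s,t)&=\text{the unique }r\in(0,1]\text{ such that }m([s,t],r)=1 .
\end{align*}
The explicit formulas involve the monotone and countably stable set function
\[
\Delta(E)=\sup_{0<a<2}\,a\dim\big(E\cap\{\alpha\ge a\}\big).
\]
For non-integer $\kappa>0$, $\mathcal C^\kappa$ is the class of functions whose derivative of order $\lfloor\kappa\rfloor$ is H\"older of exponent $\kappa-\lfloor\kappa\rfloor$. Some statements use the following condition.
\begin{itemize}
\item[(H)] For every $t\in[0,1]$ and every non-integer $\kappa\in(0,1/\alpha(t))$, the function $\alpha$ is of class $\mathcal C^\kappa$ near $t$.
\end{itemize}
It holds for every $\mathcal C^\infty$ function, and for every Lipschitz function $\alpha\ge1$. Under (H), $\alpha$ is continuous and is $\mathcal C^1$ on $\{\alpha<1\}$, so the set
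\[
U=\{t\in(0,1):\alpha(t)<1,\ \alpha'(t)\ne0\}
\]
is open. The letter $K$ denotes positive constants that may change from line to line. They never depend on the scale ($n$ or $r$) under consideration.

\section{Main theorems}\label{S3}

\begin{theo}\label{T1}
Let $\alpha:[0,1]\to(0,2)$ be Borel, let $W$ be $X$ or $Z$, and let $E\subset[0,1]$ be Borel. Almost surely,
\begin{equation}\label{main}
\dim W(E)=\min(1,\dim_{\rho_W}E).
\end{equation}
More precisely, for each $\beta\in(0,1)$, almost surely,
\[
\Capa_\beta W(E)>0\iff\Capa_\beta^{\rho_W}E>0 .
\]
Moreover, almost surely, the inequality $\le$ in \eqref{main} holds for all subsets of $[0,1]$ at once.
\end{theo}

\begin{theo}\label{T2}
If $\alpha$ is continuous, then $\dim_{\rho_Z}=\Delta$. If $\alpha$ satisfies {\rm(H)}, then for all $E\subset[0,1]$,
\[
\dim_{\rho_X}E=\max\big(\Delta(E),\dim(E\cap U)\big)=\max\big(\Delta(E),\dim\alpha(E)\big).
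\]
In particular, under {\rm(H)}, for each Borel set $E$, almost surely,
\begin{equation}\label{max}
\dim X(E)=\max\big(\dim Z(E),\dim\alpha(E)\big).
\end{equation}
\end{theo}

We say that $W$ has the \emph{uniform property} if, almost surely, \eqref{main} holds for all $E\subset[0,1]$.

\begin{theo}\label{T3}
\begin{itemize}
\item[(i)] If $\alpha$ is Borel and $\alpha\le1$ almost everywhere, then $Z$ has the uniform property.
\item[(ii)] If $\alpha$ satisfies {\rm(H)} and $\alpha\le1$, then $X$ has the uniform property.
\item[(iii)] If $\alpha$ is Borel and $\Leb\{\alpha>1\}>0$, then neither $X$ nor $Z$ has it.
\end{itemize}
\end{theo}

The exponent $1/\alpha$ in (H) cannot be lowered in either theorem.

\begin{theo}\label{T4}
Let $a\in(0,2)$ and $0<\kappa<1/a$.
\begin{itemize}
\item[(i)] There are $\alpha\in\mathcal C^\kappa$ with $\min\alpha=a$ and a compact set $E$ such that, almost surely, $\dim X(E)>\max(\dim Z(E),\dim\alpha(E))$.
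\item[(ii)] If $a<1$, there is $\alpha\in\mathcal C^\kappa$ with $\min\alpha=a$ and $\max\alpha<1$ such that, almost surely, some compact set $E$ satisfies $\dim X(E)<\min(1,\dim_{\rho_X}E)$.
\end{itemize}
\end{theo}

\noindent{\bf Remark:} For $\alpha\in\mathcal C^1$, the formula $\dim Z(E)=\min(1,\Delta(E))$ is a restatement of \cite[Theorem 3.3]{LG}. If in addition $|\alpha(t)-\alpha(s)|\ge c|t-s|$ on a set, then $\rho_X(s,t)$ is comparable there to $|t-s|^{1/\max(1,\alpha(s),\alpha(t))}$. This accounts for the factor $\max(1,\alpha)$ in \cite[Theorem 3.4]{LG}. Without that condition the factor can be wrong. For instance, if $\alpha<1$ is smooth and $E\subset\{\alpha'=0\}$ is a Borel set of positive dimension, then $\dim X(E)=\Delta(E)<\dim E$.

\section{Technical lemmas}\label{S4}

For $\delta\in(0,1)$ let $T_\delta=\{t\in[\delta,1):\delta\le\alpha(t)\le2-\delta\}$. These sets increase to $(0,1)$ as $\delta\downarrow0$.

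\begin{lem}\label{Lreg}
Almost surely, the following hold. The series defining $Z$ converges uniformly. Each series $L_k$ converges uniformly on compact subsets of $[0,1]\times(0,2)$, and $L_k=\partial_a^kL$. For every $t>0$, the function $L(t,\cdot)$ is analytic and non-constant on $(0,2)$.
\end{lem}

In particular $L_k$ is locally bounded, c\`adl\`ag in $t$, and jointly continuous at $(t,a)$ whenever $t\notin\{V_i:i\ge1\}$.

\begin{lem}\label{Lcov}
Let $I\subset[0,1]$ be an interval and let $r>0$ satisfy $m(I,r)\le4$. There is a random variable $N\ge1$ such that $Z(I)$ meets at most $N$ of the intervals $[lr,(l+1)r)$, and
\[
\E N^q\le K_q\quad(q\ge1),\qquad \P(|Z(I)|>r)\le Km(I,r),\qquad \P(|Z(I)|\le Kr)\ge1/K .
\]
The constants do not depend on $\alpha$. Hence the same holds for $L(\cdot,b)$, with $|I|r^{-b}$ in place of $m(I,r)$.
\end{lem}

\begin{lem}\label{Lden}
\begin{itemize}
\item[(i)] Let $\eps\in(0,1)$ and $k\ge1$, and suppose $m([s,t]\cap\{\alpha\ge\eps\},r)\ge k/8$. Then $Z(t)-Z(s)$ has a density bounded by $K_\eps/r$. If $\alpha\le1$ almost everywhere, it is bounded by $K_\eps/(kr)$.
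\item[(ii)] For distinct $s,t\in T_\delta$, $X(t)-X(s)$ has a density bounded by $K_\delta/\rho_X(s,t)$.
\end{itemize}
\end{lem}

\begin{lem}\label{Lcell}
Let $(W,T)$ be $(Z,[0,1))$ or $(X,T_\delta)$, and let $\rho=\rho_W$. There are nested Borel partitions $\Q_n$ of $T$, $n\ge0$, with $\#\Q_n\le K8^n$ and the following properties.
\begin{itemize}
\item[(i)] Each cell $Q\in\Q_n$ has $\rho$-diameter at most $K2^{-n}$. At most $K$ cells of $\Q_n$ contain a point $t$ with $\rho(s,t)\le2^{-n}$ for some $s\in Q$.
\item[(ii)] There are a finite random variable $M$ and random variables $N_{n,Q}\ge1$, with $\E N_{n,Q}^q\le K_q$ for all $q\geq 1$, such that for all $n$ and $Q\in\Q_n$ the set $W(Q)$ meets at most $MN_{n,Q}$ intervals of $\D_n$.
\item[(iii)] For $\beta>0$, a finite measure $\mu$ on $T$ satisfies $\iint\rho^{-\beta}d\mu\,d\mu<\infty$ if and only if $\sum_n2^{n\beta}\sum_{Q\in\Q_n}\mu(Q)^2<\infty$.
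\item[(iv)] If $E\subset T$ is Borel and $0<\beta<\dim_\rho E$, then $\Capa^\rho_\beta E>0$.
\item[(v)] For $W=Z$, each $Q\in\Q_n$ is an interval with $1/4\le m(Q,2^{-n})\le1/2$. Call it \emph{$\eps$-bad} if $m(Q\cap\{\alpha\ge\eps\},2^{-n})<1/8$. At most $8\cdot2^{n\eps}$ cells of $\Q_n$ are $\eps$-bad.
\end{itemize}
\end{lem}

The next lemma is an inequality of Ottaviani type. The last one is a non-Markovian form of the covering principle of \cite{Kau,HP,SXXZ}.

\begin{lem}\label{Lhit}
Let $Y$ be adapted and right-continuous on $[u,v]$. Suppose that for all $t\in[u,v]$, $Y(v)-Y(t)$ is independent of $\F_t$ and $\P(|Y(v)-Y(t)|\le R')\ge c>0$. Then for $s\le u$, $x\in\mathbb R$ and $R>0$,
\[
\P\big(\exists t\in[u,v]:|Y(t)-x|<R\mid\F_s\big)\le c^{-1}\,\P\big(|Y(v)-x|\le R+R'\mid\F_s\big).
\]
\end{lem}

\begin{lem}\label{Lunif}
Let $W$ be a random function with bounded paths on $T\subset[0,1]$, let $\rho$ be a gauge, $\Omega_0$ an event and $\eta\ge0$. Suppose that for each $n\ge1$ we are given times $t_1\le\dots\le t_N$, with $N\le K8^n$, and a cover of $T$ by sets $A_1,\dots,A_N$ of $\rho$-diameter at most $K2^{-n}$. Suppose that for each $D\in\D_n$ there are events $H_j\in\F_{t_j}$ such that
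\[
\Omega_0\cap\{W(A_j)\cap D\ne\varnothing\}\subset H_j,\qquad\text{and}\qquad
\sum_{j>i}\P(H_j\mid\F_{t_i})\le Kn2^{n\eta}\quad\text{a.s. on }H_i,
\]
with $K$ independent of $n$, $D$ and $i$. Then, almost surely on $\Omega_0$, $\dim_\rho E\le\dim W(E)+\eta$ for all $E\subset T$.
\end{lem}

\section{Proofs}\label{S5}

\pf{Theorem \ref{T1}}

Dimension is countably stable, and a measure of finite energy has no atom. It is therefore enough to consider subsets of $T$, with $(W,T)$ and $\rho$ as in Lemma \ref{Lcell}.

\step{Step 1: the uniform upper bound.} Fix $\eps>0$. Apply Lemma \ref{Lcell}(ii) with $q$ large and the Borel--Cantelli lemma. Almost surely, $N_{n,Q}\le2^{n\eps}$ for all large $n$ and all $Q\in\Q_n$. A set with $\rho$-diameter in $(2^{-n-1},2^{-n}]$ meets at most $K$ cells of $\Q_n$, so for large $n$ its image is covered by $KM2^{n\eps}$ intervals of length $2^{-n}$. Applying this to each member of a cover of $E$ gives $\dim W(E)\le\dim_\rho E+\eps$ for all $E\subset T$.

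\step{Step 2: positive capacity is preserved.} Let $\mu$ be a probability measure on $E$ with finite energy $\iint\rho^{-\beta}d\mu\,d\mu$. We claim that there is a Borel set $E'\subset E$, with $\mu(E')>0$, such that $W(t)-W(s)$ has a density bounded by $K/\rho(s,t)$ for all $s<t$ in $E'$. For $X$ this is Lemma \ref{Lden}(ii), with $E'=E$.

For $Z$, take $\eps=\beta/4$. Lemma \ref{Lcell}(iii) gives $\mu(Q)\le K2^{-n\beta/2}$ for $Q\in\Q_n$. So the cells of $\Q_n$ that immediately precede an $\eps$-bad cell have total mass at most $K2^{-n\beta/4}$. Remove these cells for all $n\ge n_0$. If $n_0$ is large, the remaining set $E'$ has positive mass. Given $s<t$ in $E'$, let $n$ be the least integer $\ge n_0$ with $2^{-n}\le\rho(s,t)$. Then $m([s,t],2^{-n})\ge1$. Hence $[s,t]$ contains the cell of $\Q_n$ that follows the cell of $s$, and this cell is not $\eps$-bad. Lemma \ref{Lden}(i) bounds the density by $K2^n\le K/\rho(s,t)$, which proves the claim.

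A variable $\xi$ with density at most $d$ satisfies $\E|\xi|^{-\beta}\le K_\beta d^\beta$. Therefore
\[
\E\int_{E'}\int_{E'}|W(t)-W(s)|^{-\beta}\,d\mu\,d\mu<\infty,
\]
and $\Capa_\beta W(E)>0$ almost surely. In particular $\dim W(E)\ge\beta$. Together with Lemma \ref{Lcell}(iv) and Step 1, this proves \eqref{main}.

\step{Step 3: zero capacity is preserved.} The idea is that of the concavity of effective conductance in electrical networks (see \cite{LP}). We use the Jankov--von Neumann theorem \cite[Theorem 18.1]{Kec}: the projection of a Borel subset of a product of standard Borel spaces is universally measurable, and the subset admits a universally measurable section over it.

Suppose that, for some outcome, $W(E)$ carries a probability measure $\nu$ of finite $\beta$-energy. The path is Borel, so a section of its graph lifts $\nu$ to a probability measure $\mu$ on $E$ whose image is $\nu$. By the Cauchy--Schwarz inequality, for $Q\in\Q_n$,
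\[
\mu(Q)^2\le MN_{n,Q}\sum_{D\in\D_n}\mu(Q\cap W^{-1}D)^2 .
\]
Summing, we obtain
\[
\mathcal J(\omega,\mu):=\sum_n2^{n\beta}\sum_{Q\in\Q_n}\frac{\mu(Q)^2}{N_{n,Q}(\omega)}
\le M\sum_n2^{n\beta}\sum_{D\in\D_n}\nu(D)^2\le KM\iint\frac{d\nu(x)\,d\nu(y)}{|x-y|^\beta}<\infty .
\]
The function $\mathcal J$ is jointly Borel. Let $\Omega_l$ be the set of $\omega$ such that $\mathcal J(\omega,\mu)\le l$ for some probability measure $\mu$ on $E$. It remains to show that $\P(\Omega_l)>0$ implies $\Capa_\beta^\rho E>0$.

Select such a measure $\mu_\omega$ measurably on $\Omega_l$, put $\mu_\omega=0$ elsewhere, and let $\bar\mu=\E\mu_\omega$. This is a non-zero finite measure on $E$. By the Cauchy--Schwarz inequality again,
\[
\bar\mu(Q)^2\le\E[N_{n,Q}]\;\E\big[\mu_\omega(Q)^2/N_{n,Q}\big].
\]
Thus $\sum_n2^{n\beta}\sum_{Q\in\Q_n}\bar\mu(Q)^2\le Kl$, and Lemma \ref{Lcell}(iii) concludes. \qed

\pf{Theorem \ref{T2}}

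We start with a comparison. Let $A\subset[0,1]$ and let $\rho$ be a gauge. Suppose that, for each $\eta>0$, $A$ is covered by countably many compact intervals $I$, each with constants $K$ and $0<a_-<a_+<2$ such that $a_+\le(1+\eta)a_-$ and
\begin{equation}\label{local}
a_-\le\alpha\le a_+\ \text{ on }I,\qquad |t-s|^{1/a_-}\le\rho(s,t)\le K|t-s|^{1/a_+}\ \text{ for }s,t\in A\cap I .
\end{equation}
For $E\subset A\cap I$, both $\dim_\rho E$ and $\Delta(E)$ lie between $a_-\dim E$ and $a_+\dim E$. By countable stability, and letting $\eta\to0$, we get $\dim_\rho=\Delta$ on the subsets of $A$.

For continuous $\alpha$ this applies to $\rho_Z$ and $A=[0,1]$, which proves the first assertion.

Assume (H), and let $F$ be the set of non-isolated points of $(0,1)\setminus U$. The complement of $U\cup F$ in $[0,1]$ is countable. We check that the comparison applies to $\rho_X$ and $A=F$. Let $t_0\in F$ and $a_-<\alpha(t_0)<a_+$. It is enough to show that
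\begin{equation}\label{flat}
|\alpha(t)-\alpha(s)|\le K|t-s|^{1/a_+}\qquad\text{for }s,t\in F\text{ near }t_0 .
\end{equation}
If $\alpha(t_0)\ge1$, then $1/a_+<1$ and \eqref{flat} is contained in (H). If $\alpha(t_0)<1$, choose a non-integer $\kappa$ with $\max(1,1/a_+)<\kappa<1/\alpha(t_0)$. Near $t_0$ we have $\alpha<1$ and $\alpha\in\mathcal C^\kappa$, and each $s\in F$ there is an accumulation point of zeros of $\alpha'$. By Rolle's theorem, the derivatives of $\alpha$ of orders $1,\dots,\lfloor\kappa\rfloor$ vanish at $s$. Taylor's formula gives \eqref{flat}. Hence $\dim_{\rho_X}(E\cap F)=\Delta(E\cap F)$.

On a compact subinterval of $U$, the quantities $\rho_X(s,t)$, $|\alpha(t)-\alpha(s)|$ and $|t-s|$ are comparable. Therefore
\begin{equation}\label{onU}
\dim_{\rho_X}(E\cap U)=\dim\alpha(E\cap U)=\dim(E\cap U)\ge\Delta(E\cap U).
\end{equation}
This gives the first formula for $\dim_{\rho_X}E$. The second follows because $\dim\alpha(E)\le\dim_{\rho_X}E$ always holds. Finally, \eqref{max} follows from Theorem \ref{T1}. \qed

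\pf{Theorem \ref{T3}}

In (i) and (ii) only the lower bounds remain to be proved. Whenever we apply Lemma \ref{Lunif}, we write $r=2^{-n}$ and $I_j=[t_{j-1},t_j]$, and $x$ is the centre of $D\in\D_n$.

\step{Part (i).} Fix $\eps\in(0,1)$ and let $A_j=[t_{j-1},t_j)$ be the cells of $\Q_n$, in order. Put $H_j=\Omega$ if $A_j$ is $\eps$-bad, and $H_j=\{\exists t\in I_j:|Z(t)-x|<r\}$ otherwise. Suppose that $A_j$ is the $k$-th cell after $A_i$ that is not $\eps$-bad. Lemmas \ref{Lcov}, \ref{Lhit} and \ref{Lden}(i) give
\[
\P(H_j\mid\F_{t_i})\le K\,\P\big(|Z(t_j)-x|\le Kr\mid\F_{t_i}\big)\le K/k .
\]
The sum over $j>i$ is thus at most $Kn+8\cdot2^{n\eps}$. Apply Lemma \ref{Lunif} with $\Omega_0=\Omega$ and $\eta=\eps$, and let $\eps\to0$.

\step{Part (ii), subsets of $F$.} Keep the set $F$ of the previous proof. Fix $\eta>0$ and an interval $I$ as in \eqref{local}, for $A=F$ and $\rho=\rho_X$. For an integer $l\geq 1$, let $\Omega_0$ be the event that $|L_1|\le l$ on $I\times\alpha(I)$. These events exhaust the space up to a null set.

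Cut $I$ into $\lceil r^{-a_+}\rceil$ intervals $I_j$ of equal length $h$, so that $r^{a_+}/K\le h\le r^{a_+}$. The sets $A_j=F\cap I_j$ have $\rho_X$-diameter at most $Kr$. If $A_j$ is empty, put $H_j=\varnothing$. Otherwise choose $b_j\in\alpha(A_j)$. On $\Omega_0$ we have $|X(t)-L(t,b_j)|\le Klr$ for $t\in A_j$. So, for a suitable constant $K_1$, we may take
\[
H_j=\{\exists t\in I_j:|L(t,b_j)-x|<K_1r\}.
\]
Since $hr^{-b_j}\le1$, Lemmas \ref{Lcov} and \ref{Lhit} apply to $L(\cdot,b_j)$ on $I_j$. The stable variable $L(t_j,b_j)-L(t_i,b_j)$ has density at most $K((j-i)h)^{-1/b_j}$. As $a_-\le b_j\le1$, we get
\[
\P(H_j\mid\F_{t_i})\le\frac{Krh^{-1/a_-}}{j-i}\le\frac{K2^{n\eta}}{j-i}.
\]
Lemma \ref{Lunif} applies. Using countably many $l$, $I$ and $\eta$, we obtain that almost surely
\begin{equation}\label{unifF}
\dim X(E)\ge\dim_{\rho_X}E\qquad\text{for all }E\subset F .
\end{equation}

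\step{Part (ii), subsets of $U$.} Here the path is spread out by the variation of $\alpha$, at the random speed $\alpha'(t)L_1(t,\alpha(t))$, which may vanish. To control its zeros we treat all derivatives together. Put
\[
X_k(t)=L_k(t,\alpha(t)),\qquad U_k=\{t\in U\setminus\{V_i:i\ge1\}:X_{k+1}(t)\ne0\}.
\]
We claim that, for each $k\ge0$, almost surely,
\begin{equation}\label{claim}
\dim X_k(E)\ge\dim E\qquad\text{for all }E\subset U_k .
\end{equation}

The function $y^{1/a}f_k(a,y)$ is a polynomial of degree $k$ in $\log y$. Its coefficients are continuous in $a$, and the leading one is $C_aa^{-2k}>0$. Hence there is $y_k$ such that $f_k(a,\cdot)$ is positive, strictly decreasing and convex on $[y_k,\infty)$ for all $a\in\alpha([0,1])$.

Fix a compact interval $I\subset U$ with rational endpoints and an integer $l\ge1$. Let $\Omega_0$ be the event that no $(V_i,\Gamma_i)$ lies in $I\times(0,y_k]$ and that
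\[
1/l\le|L_{k+1}|\le l\qquad\text{on }I\times\alpha(I).
\]
By the continuity noted after Lemma \ref{Lreg}, every point of $U_k$ lies in an interval $I$ for which $\Omega_0$ occurs with some $l$. So it is enough to prove the inequality in \eqref{claim} on $\Omega_0$, for all $E\subset I$.

Define $\tilde L_k$ and $\tilde L_{k+1}$ by deleting from the series the terms with $(V_i,\Gamma_i)\in I\times(0,y_k]$. They agree with $L_k$ and $L_{k+1}$ on $\Omega_0$. For $s<t$ in $I$ and $b\in\alpha(I)$, the increment $\xi=\tilde L_k(t,b)-\tilde L_k(s,b)$ is independent of $\F_s$. It has two further properties. First, since $\max_I\alpha<1$,
\begin{equation}\label{mean}
\E|\xi|\le(t-s)\int_{y_k}^\infty f_k(b,y)\,dy\le K(t-s).
\end{equation}
Second, $\xi$ is symmetric and infinitely divisible. Its L\'evy density equals $(t-s)/(2|\partial_yf_k(b,y)|)$ at the points $\pm f_k(b,y)$, $y>y_k$, and vanishes elsewhere. By convexity this density is non-increasing on $(0,\infty)$. Every symmetric infinitely divisible law with such a L\'evy density is unimodal with mode $0$ (Medgyessy's theorem, see \cite[Section 54]{Sato}). So $\xi$ has a non-increasing density on $(0,\infty)$, and consequently
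\begin{equation}\label{unimodal}
\P(|\xi+z|\le R)\le\frac{2R}{R+|z|}\qquad(z\in\mathbb R,\ R>0).
\end{equation}

Cut $I$ into $2^n$ equal intervals $A_j=I_j$, and let $b_j=\alpha(t_j)$. On $\Omega_0$ we have $|X_k(t)-\tilde L_k(t,b_j)|\le Klr$ for $t\in I_j$. So, for a suitable $K_1$, we may take
\[
H_j=\{\exists t\in I_j:|\tilde L_k(t,b_j)-x|<K_1r\}\cap\{|\tilde L_{k+1}(t_j,\cdot)|\ge1/l\text{ on }\alpha(I)\}\in\F_{t_j}.
\]
Fix $i$ and put $z_j=\tilde L_k(t_i,b_j)-x$, which is $\F_{t_i}$-measurable. By \eqref{mean}, Lemma \ref{Lhit} and \eqref{unimodal},
\[
\P(H_j\mid\F_{t_i})\le\frac{Kr}{r+|z_j|}\qquad(j>i).
\]
The sequence $(b_j)$ is monotone with gaps at least $r/K$, because $\alpha'$ does not vanish on $I$. On $H_i$ the sequence $(z_j)$ is therefore monotone with gaps at least $r/(Kl)$, and the sum over $j>i$ is at most $Kn$. Lemma \ref{Lunif}, applied to $X_k$ with the Euclidean distance and $\eta=0$, proves \eqref{claim}.

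Since \eqref{claim} holds for all sets at once, we may apply it to $B_k=\{t\in U_k:X_k(t)=0\}$. This gives $\dim B_k=0$. Now let $t\in U\setminus U_0$ be different from all the $V_i$. By Lemma \ref{Lreg}, some derivative of $L(t,\cdot)$ of positive order is non-zero at $\alpha(t)$. Let $k+1$ be the least such order. Then $k\ge1$ and $t\in B_k$. Hence $\dim(U\setminus U_0)=0$, and \eqref{claim} with $k=0$ yields, for all $E$,
\[
\dim X(E)\ge\dim(E\cap U_0)=\dim(E\cap U).
\]
With \eqref{onU} and \eqref{unifF}, this proves (ii).

\step{Part (iii).} We use a theorem of M\'ath\'e \cite{Mat}: for $\vartheta\in(0,1)$, every Lebesgue measurable real function on a compact interval is H\"older of exponent $\vartheta$ on some compact set of dimension $1-\vartheta$.

Choose $a\in(1,2)$ and a compact set $A\subset\{\alpha\ge a\}$ of positive measure. For $0\le u\le\Leb A$, let $\varphi(u)$ be the least $t\in A$ with $\Leb(A\cap[0,t])=u$. The map $\varphi$ is increasing, and the definitions of both gauges give $\rho_W(\varphi(u),\varphi(v))\ge|u-v|^{1/a}$. Apply M\'ath\'e's theorem to $W\circ\varphi$ with $\vartheta\in(1/a,1)$, and let $E$ be the image under $\varphi$ of the resulting set. Since $\vartheta>1/a>1/2$,
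\[
\dim W(E)\le\frac{1-\vartheta}{\vartheta}<\min\big(1,a(1-\vartheta)\big)\le\min(1,\dim_{\rho_W}E).
\]
Thus the uniform property fails for almost every path. \qed

\pf{Theorem \ref{T4}}

Increasing $\kappa$ if necessary, we assume that it is not an integer and that $\kappa>1/2$. Both examples come from one construction. Its data are an integer $p\ge3$, sets $S'\subset S$ of positive integers, an injection $\sigma:S'\to\mathbb N$ with $\sigma(j)\ge\kappa j$, and a small $\eta>0$. Put $\lambda=\log(p-1)/\log p$ and
\[
G=\Big\{\sum_{j\in S}e_jp^{-j}:e_j\in\{0,\dots,p-2\}\Big\},\qquad
g\Big(\sum_{j\in S}e_jp^{-j}\Big)=\sum_{j\in S'}e_jp^{-\sigma(j)} .
\]
Two expansions with digits at most $p-2$ that differ at place $j$ are at least $p^{-j}/(p-1)$ apart. Looking at the first differing digit, we get $|g(t)-g(s)|\le K|t-s|^\kappa$ on $G$.

We extend $g$ in Whitney's manner. Let $\chi$ be a smooth non-decreasing function on $[0,1]$, equal to $0$ near $0$ and to $1$ near $1$. On a gap $(u,v)$ of $G$ put $g(t)=g(u)+(g(v)-g(u))\chi(\frac{t-u}{v-u})$, and let $g$ be constant to the right of $G$. On a gap, the derivative of order $i\ge1$ is $O((v-u)^{\kappa-i})$ and vanishes near the ends. Hence $g\in\mathcal C^\kappa$, with $0\le g\le1$ and $g(0)=0$.

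Let $\alpha=a+\eta g$. Put $w(j)=\sigma(j)$ for $j\in S'$ and $w(j)=j/a$ for $j\in S\setminus S'$. Since $\rho_X(s,t)\ge|t-s|^{1/a}+\eta|g(t)-g(s)|$, we have
\begin{equation}\label{sep}
\rho_X(s,t)\ge p^{-w(j)}/K\qquad\text{whenever }s,t\in G\text{ differ in the digit }e_j .
\end{equation}

\step{Part (i).} Take $p=3$, $S=\{2,4,6,\dots\}$, $S'=\{4,8,12,\dots\}$, $\sigma(j)=\lceil\kappa j\rceil$ and $2\eta<1/\kappa-a$. The natural covers give
\[
\Delta(G)\le\frac{\lambda(a+\eta)}2<1,\qquad\dim\alpha(G)\le\frac\lambda{4\kappa}<1 .
\]
By \eqref{sep}, on a subset of $G$ of $\rho_X$-diameter less than $p^{-x}/K$, all digits with $w(j)\le x$ are constant. There are $x(1/\kappa+a)/4+O(1)$ such digits. The mass distribution principle, for independent uniform digits, gives $\dim_{\rho_X}G\ge\lambda(1/\kappa+a)/4$. This exceeds both bounds above, so Theorems \ref{T1} and \ref{T2} prove (i) with $E=G$.

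\step{Part (ii).} Choose, in this order:
\begin{itemize}
\item $c\in(0,1)$ with $a(1+c)<1/\kappa-c$;
\item $p$ with $\lambda(1+a)>1$, and define $\eps\in(0,1/4)$ by $\lambda(1+a)c=c+4\eps$;
\item $\eta\le a\eps/2$ with $a+\eta<1$, and an integer $\Lambda\ge4/(a\eps\kappa)$, so that $\Lambda>16$.
\end{itemize}
Let $x_n=\Lambda^n$. Let $S_n'$ be the set of integers in $((1/\kappa-c)x_n,x_n/\kappa]$, and $S_n''$ the set of integers in $(ax_n,a(1+c)x_n]$. All these sets are disjoint. Put $S_n=S_n'\cup S_n''$, $S=\bigcup_{n\ge1}S_n$ and $S'=\bigcup_{n\ge1}S_n'$, and let $\sigma$ map $S_n'$ onto $\{x_n+1,\dots,x_n+\#S_n'\}$. Then $w\le(1+c)x_n+1$ on $S_n$.

An \emph{$n$-cylinder} is a subset of $G$ obtained by prescribing the digits in $S_1,\dots,S_{n-1}$. There are at most $p^{x_{n-1}/\kappa}\le p^{a\eps x_n/4}$ of them. Each contains at least $p^{(c+4\eps)x_n}/K$ cylinders of order $n+1$, which we call its children.

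An $n$-cylinder $B$ lies in an interval $I$ of length at most $p^{1-ax_n}$, and $|\alpha(B)|\le p^{-x_n}$. Pick $b\in\alpha(B)$. For large $n$, Lemma \ref{Lcov} gives
\[
\P\big(|L(I,b)|>\tfrac12p^{-(1-\eps)x_n}\big)\le Kp^{-ax_n+(a+\eta)(1-\eps)x_n}\le Kp^{-a\eps x_n/2}.
\]
We apply the Borel--Cantelli lemma and use the local boundedness of $L_1$. Almost surely, for all large $n$, every $n$-cylinder satisfies
\begin{equation}\label{osc}
|X(B)|\le p^{-(1-\eps)x_n}.
\end{equation}

Fix such an outcome, and let $\ell_n=p^{-(1+c+\eps)x_n}$. For large $n$, $X(B)$ is covered by at most $2p^{(c+2\eps)x_n}$ intervals of length $\ell_n$. One of them meets the images of at least $\lfloor p^{\eps x_n}\rfloor$ children of $B$. We keep exactly that many. By \eqref{osc} at order $n+1$, each of their images has diameter at most $\ell_n$, so all these images lie in one interval of length $3\ell_n$.

Start from one cylinder of large order, iterate this selection, and let $E$ be the limiting compact set. The number $N_n$ of kept $n$-cylinders satisfies $\log_pN_n\sim\eps x_n/(\Lambda-1)$. Since $X(E)$ is covered by $N_n$ intervals of length $3\ell_n$,
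\[
\dim X(E)\le\frac{\eps}{(\Lambda-1)(1+c+\eps)}<1 .
\]
By \eqref{sep}, distinct $n$-cylinders are at $\rho_X$-distance at least $r_n=p^{-(1+c)x_{n-1}}/K$. Give mass $1/N_n$ to each kept $n$-cylinder. A subset of $E$ with $\rho_X$-diameter in $[r_{n+1},r_n)$ then has mass at most $1/N_n$. The mass distribution principle gives
\[
\dim_{\rho_X}E\ge\lim_n\frac{\log N_n}{\log(1/r_{n+1})}=\frac{\eps}{(\Lambda-1)(1+c)},
\]
which is larger than the bound on $\dim X(E)$. \qed

\pf{Lemma \ref{Lreg}}

Let $c_i=f(\alpha(V_i),\Gamma_i)$. By \eqref{basic}, $\sum c_i^2<\infty$ almost surely. Condition on $(V_i,\Gamma_i)_i$. The quantity $\sup_t|\sum_{l<i\le n}\gamma_ic_i\one_{V_i\le t}|$ is a submartingale in $n$. Ordering the terms by $V_i$ and using Doob's inequality, we bound its second moment by $4\sum_{i>l}c_i^2$. A second use of Doob's inequality, in $n$, gives the uniform convergence of the series $Z$.

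Let $\Sigma_n(t)=\sum_{i\le n}\gamma_i\one_{V_i\le t}$. The variable $\sup_t|\Sigma_n(t)|$ is distributed as the maximal modulus of a simple random walk of $n$ steps. So it is almost surely $O(\sqrt{n\log n})$, while $\Gamma_n\sim n$. Abel summation gives
\[
\sum_{i\le n}\gamma_i\Gamma_i^{-z}\one_{V_i\le t}=\Sigma_n(t)\Gamma_n^{-z}+z\sum_{i<n}\Sigma_i(t)\int_{\Gamma_i}^{\Gamma_{i+1}}y^{-z-1}dy .
\]
Hence this Dirichlet series converges uniformly in $t$, and locally uniformly on $\{\operatorname{Re}z>1/2\}$. By Cauchy's estimates, so do its derivatives in $z$. Taking $z=1/a$ and multiplying by the analytic function $C_a$ gives the convergence and the analyticity.

Almost surely, for every $t>0$ there is a first index $i$ with $V_i\le t$. As $z\to+\infty$, a convergent Dirichlet series is equivalent to its first non-zero term, here $\gamma_i\Gamma_i^{-z}$. Since $C_a^a\to1$ as $a\to0$, we get $|L(t,a)|^a\to1/\Gamma_i$. This limit is almost surely different from $0$ and $1$, so $L(t,\cdot)$ is not constant. \qed

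\pf{Lemma \ref{Lcov}}

Let $\Pi$ be the number of jumps of $Z$ in $I$ of modulus larger than $r$. Let $rY(t)$ be the sum of the other jumps between the left end of $I$ and $t$. By \eqref{basic}, $\Pi$ is a Poisson variable of mean at most $Km(I,r)$. The process $Y$ is a symmetric martingale, independent of $\Pi$, with jumps at most $1$ and variance at most $Km(I,r)$.

Since $\cosh x-1\le x^2$ on $[-1,1]$, the exponential formula gives $\E\cosh Y(t)\le e^{4K}$. By Doob's inequality, all moments of $Y^*=\sup_I|Y|$ are bounded by absolute constants, and $\E(Y^*)^2\le Km(I,r)$.

The set $Z(I)$ lies in $\Pi+1$ intervals of length $2rY^*$, so we may take $N=(\Pi+1)(2Y^*+2)$. The other two bounds follow from
\begin{align*}
\P(|Z(I)|>r)&\le\P(\Pi\ge1)+\P(Y^*>1/2),\\
\P(|Z(I)|\le2Rr)&\ge\P(\Pi=0)\,\P(Y^*\le R),
\end{align*}
with $R$ a large constant. \qed

\pf{Lemma \ref{Lden}}

We bound each density by the integral of the characteristic function.

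(i) The characteristic function is at most $\exp(-\frac k8\min(|\theta r|^2,|\theta r|^\eps))$, whose integral is at most $K_\eps/r$. If $\alpha\le1$ almost everywhere, we may replace $|\theta r|^2$ by $|\theta r|$. The integral is then at most $K_\eps(k^{-1}+k^{-1/\eps})/r$.

(ii) Let $s<t$, $a=\alpha(s)$ and $b=\alpha(t)$. Then
\[
X(t)-X(s)=[L(t,b)-L(s,b)]+[L(s,b)-L(s,a)],
\]
and the two brackets are independent. The first is stable, with density at most $K(t-s)^{-1/b}$.

Suppose $a\ne b$. We have $f_1(c,y)=y^{-1/c}(\partial_cC_c+C_cc^{-2}\log y)$. So there is $y_*\ge1$, depending only on $\delta$, such that for each $c\in[\delta,2-\delta]$ the function $\psi=f_1(c,\cdot)$ decreases to $0$ on $[y_*,\infty)$ and satisfies there
\[
\psi(y)\ge y^{-1/\delta},\qquad\psi(2y)\ge2^{-1/\delta}\psi(y).
\]
These properties survive averaging over $c$, so they hold for $\psi(y)=(f(b,y)-f(a,y))/(b-a)$.

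For $\zeta\ge y_*^{1/\delta}$, let $y_\zeta\ge y_*$ solve $\zeta\psi(y_\zeta)=1$. Then $y_\zeta\ge\zeta^\delta$, and $2^{-1/\delta}\le\zeta\psi\le1$ on $[y_\zeta,2y_\zeta]$. Thus $\int_0^\infty(1-\cos\zeta\psi(y))\,dy\ge\zeta^\delta/K$. The second bracket has characteristic function
\[
\exp\Big(-s\int_0^\infty\big(1-\cos(\theta(b-a)\psi(y))\big)dy\Big),
\]
and $s\ge\delta$. Its density is therefore at most $K/|b-a|$.

So $X(t)-X(s)$ has density at most $K/r$, where $r=\max((t-s)^{1/b},|b-a|)$. It remains to see that $\rho_X(s,t)\le Kr$. This is clear if $r\ge1$. Otherwise $t-s\le r^b\le r^{a-r}\le2r^a$, so $(t-s)^{1/a}\le2^{1/\delta}r$. \qed

\pf{Lemma \ref{Lcell}}

\step{The cells for $Z$.} Let $\Q_0=\{[0,1/2),[1/2,1)\}$. For $Q\in\Q_n$ put $v=m(Q,2^{-n-1})\ge1/4$, and cut $Q$ into $\lceil2v\rceil$ half-open intervals of equal $m(\cdot,2^{-n-1})$-measure. This measure lies in $[1/4,1/2]$. Since $m([0,1],2^{-n})\le4^n$, we have $\#\Q_n\le4^{n+1}$.

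Property (i) holds because $\rho_Z(s,t)\le2^{-n}$ if and only if $m([s,t],2^{-n})\le1$. Property (ii) is Lemma \ref{Lcov}. An $\eps$-bad cell satisfies $m(Q\cap\{\alpha<\eps\},2^{-n})>1/8$, whereas $m(\{\alpha<\eps\},2^{-n})\le2^{n\eps}$. This proves (v).

\step{The cells for $X$.} Let $a_J$ denote the left end of an interval $J$. The cells of $\Q_n$ are the non-empty sets
\[
Q=T_\delta\cap I\cap\alpha^{-1}(J),\qquad J\in\D_n,\quad J\subset[0,2),\quad I\in\D_{\lfloor na_J\rfloor}.
\]
These partitions are nested and $\#\Q_n\le2\cdot8^n$. For $b\in J$ we have $2^{-nb}\le|I|\le4\cdot2^{-nb}$, which gives the bound on diameters.

Suppose that $s\in Q$, that $\rho_X(s,t)\le2^{-n}$, and that the cell of $t$ is given by $(I',J')$. Then $J'$ is equal or adjacent to $J$, so $|I'|\ge|I|/2$. Also $|t-s|\le2^{-n\alpha(s)}\le|I|$. This leaves boundedly many choices for $(I',J')$, and (i) follows.

For (ii), pick $b\in\alpha(Q)$ and let $N_{n,Q}$ be given by Lemma \ref{Lcov} for $L(\cdot,b)$ on $I$, with $r=2^{-n}$. Let $M'$ be the supremum of $|L_1|$ on $[0,1]\times[\delta,2-\delta]$. Then $|X(t)-L(t,b)|\le M'2^{-n}$ on $Q$, so we may take $M=2M'+3$.

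\step{Properties (iii) and (iv).} By (i) and the inequality $2\mu(Q)\mu(Q')\le\mu(Q)^2+\mu(Q')^2$,
\[
K^{-1}(\mu\otimes\mu)\{\rho\le2^{-n}\}\le\sum_{Q\in\Q_n}\mu(Q)^2\le(\mu\otimes\mu)\{\rho\le K2^{-n}\}.
\]
Multiplying by $2^{n\beta}$ and summing gives (iii).

For (iv) we use Frostman's lemma in Howroyd's form \cite{How}: in a compact metric space, a Borel set of dimension larger than $\beta'$ carries a probability measure $\mu$ with $\mu(B)\le K(\operatorname{diam}B)^{\beta'}$ for all Borel sets $B$.

Consider the space of decreasing sequences $(Q_n)$ with $Q_n\in\Q_n$. Put two sequences at distance $d=2^{-n}$ if they first differ at index $n$. This space is compact. The map $\pi$ that sends $t$ to its sequence of cells is Borel, and $\rho(s,t)\le Kd(\pi s,\pi t)$ by (i). So $\pi$ is injective, and $\pi(E)$ is a Borel set of dimension at least $\dim_\rho E$. Take $\beta<\beta'<\dim_\rho E$ and pull back a Frostman measure. We obtain a probability measure on $E$ with $\mu(Q)\le K2^{-n\beta'}$ for $Q\in\Q_n$. It has finite energy by (iii). \qed

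\pf{Lemma \ref{Lhit}}

By right-continuity and monotone convergence, we may restrict $t$ to a finite subset of $[u,v]$. Let $\tau$ be the first time in this subset at which $|Y-x|<R$. The events $\{\tau=t\}\cap\{|Y(v)-Y(t)|\le R'\}$ are disjoint, and each implies $|Y(v)-x|\le R+R'$. Given $\F_s$, each has probability at least $c\,\P(\tau=t\mid\F_s)$. Summing over $t$ gives the result. \qed

\pf{Lemma \ref{Lunif}}

Let $R_n=Kn2^{n\eta}$, with $K\ge1$, and let $S_D=\sum_j\one_{H_j}$. In the sum below, sum over the last index conditionally on the $\sigma$-field of the previous one, and repeat:
\[
\E\binom{S_D}q=\sum_{j_1<\dots<j_q}\P(H_{j_1}\cap\dots\cap H_{j_q})\le NR_n^{q-1}.
\]
Fix $\eps>0$. Since $\binom Sq\ge(S/q)^q$ for $S\ge q$, we get $\P(S_D\ge2^{n\eps}R_n)\le K8^nq^q2^{-nq\eps}$ for large $n$. Take $q>5/\eps$ and sum over the intervals $D\in\D_n$ contained in $[-n,n]$. Now use the Borel--Cantelli lemma and the boundedness of $W$. Almost surely on $\Omega_0$, for all large $n$ and all $D\in\D_n$, the set $W^{-1}(D)$ is covered by $2^{n(\eta+2\eps)}$ sets of $\rho$-diameter at most $K2^{-n}$.

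If $\beta>\dim W(E)$, then $W(E)$ has covers by arbitrarily short dyadic intervals with $\sum|D|^\beta\le1$. Their preimages show that $\dim_\rho E\le\beta+\eta+2\eps$. Let $\beta\downarrow\dim W(E)$, and let $\eps\downarrow0$ along a sequence. \qed

\end{document}
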